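# An inverse-square-gap law for the intrinsic relaxation of a quantum Monte Carlo algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the correlation time of the quantum Monte Carlo algorithm of Nakamura and Ito for the $S=1/2$ XY chain at infinite Trotter number and low temperature. In every magnetization sector it equals the inverse square of the energy gap, up to logarithmic factors. The Monte Carlo dynamic exponent is therefore $z=2$ in the critical phase and $z=4$ near saturation, twice the quantum exponent in both cases. We also prove that the spectral gap of the algorithm is at least an inverse power of the chain length, uniformly as the temperature tends to zero.

KEYWORDS: quantum Monte Carlo method, dynamic scaling, XY chain, Poincaré inequality

---

The relaxation of a Monte Carlo simulation fixes its cost. Near a critical point it also carries physical information, which the nonequilibrium relaxation method exploits.

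In the quantum Monte Carlo (QMC) method this information is easily lost. Local worldline flips freeze at large Trotter number, while loop flips [1] act on all length scales at once. Nakamura and Ito [2] introduced an update which is local in space and flips clusters along imaginary time. They argued that its relaxation is intrinsic to the quantum system and obeys $\tau\sim\xi^z$. Their evidence was numerical.

There is an empirical rule that the correlation time of local worldline updates grows as the inverse square of the energy gap [3]. It fails for some Hamiltonians, as Hastings showed [4]. The rigorous upper bounds are far from this rule. Crosson and Harrow [5] bounded the mixing time of local updates for chains, including XY chains in a transverse field, by a polynomial in the size and in $e^\beta$. Rayudu and Takahashi [6] obtained a polynomial in the size and in $\beta$ for XY models, using nonlocal operator-loop updates. Chen, Ding and Lu [7] obtained a polynomial bound on the thermal critical line of the two-dimensional transverse-field Ising model. To our knowledge, the dynamic exponent of a local worldline algorithm has not been rigorously determined for a quantum critical spin chain.

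This Letter does so for the algorithm of ref. [2] applied to the XY chain.

The idea is to compare the algorithm with an auxiliary dynamics that is global in space and local in imaginary time. Conservation of the spin current makes the auxiliary dynamics contract at an explicit rate. The contraction argument follows Luby, Randall and Sinclair and Wilson for lozenge tilings [8]; see also ref. [9]. We then simulate each auxiliary move by the actual cluster flips at logarithmic cost. The outcome is a weak Poincaré inequality in the sense of ref. [10].

We consider the open chain

$$H=-\sum_{b=1}^{L-1}T_b,\qquad T_b=S_b^+S_{b+1}^-+S_b^-S_{b+1}^+ ,$$

with $N$ up spins, regarded as particles. By spin reversal we may take $1\le N\le L/2$. The chain consists of free fermions with energies $\varepsilon_k=-2\cos\frac{\pi k}{L+1}$ [11]. With $k_F=N+\frac12$, the gap $\Delta=\varepsilon_{N+1}-\varepsilon_N$ of the sector satisfies

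$$\frac{8k_F}{(L+1)^2}\le\Delta=4\sin\frac{\pi k_F}{L+1}\,\sin\frac{\pi}{2L+2}\le\frac{2\pi^2k_F}{(L+1)^2}.\tag{1}$$

A *slice* $\eta=(x_1<\dots<x_N)$ is a configuration at one imaginary time. Let $n_x$ be its occupation numbers, and let the height $h_b$ be the number of particles to the right of bond $b$, with $h_0=N$ and $h_L=0$. Slices form a distributive lattice under the pointwise order of heights. Their distance is $d(\eta,\eta')=\sum_b|h_b-h'_b|$.

A worldline configuration $\omega$ is a $\beta$-periodic path of slices. Its equilibrium law $\mu$ is the Lebesgue measure of the hopping times divided by $Z=\mathrm{Tr}\,e^{-\beta H}$.

The update $P_b$ of bond $b$ keeps all other heights fixed. The bond is *active* when $n_b\ne n_{b+1}$. There $h_b$ has two possible values, which form the pseudo-spin of ref. [2]. The *breakups* are the existing hops on $b$, together with a Poisson process of rate one on the active times. Each segment between consecutive breakups in the same active interval is flipped independently with probability $1/2$. Pieces touching an end of an active interval are pinned by the neighbouring hop. A fully active circle without breakups counts as one segment.

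Given the other heights and the breakups, the segments are fair coins under $\mu$. Hence $P_b$ is a positive self-adjoint contraction on $L^2(\mu)$, and $\langle f,(1-P_b)f\rangle$ is the mean conditional variance of $f$ over these coins.

Each bond is updated at rate one in the Monte Carlo time $t$. Put

$$\mathcal L=\sum_b(1-P_b),\qquad \mathcal E(f)=\langle f,\mathcal Lf\rangle .$$

Let $\Gamma_f(t)$ be the equilibrium autocovariance of an observable $f$, and let $\tau_f=\int_0^\infty\Gamma_f(t)\,dt/\Gamma_f(0)$. Below, $c$ and $C$ are positive absolute constants.

**Theorem.** *Let $\ell=20\Delta^{-1}\ln(4L)$ and $\beta\ge2\ell$.*

*(a) For every integer $R\ge1$ and every bounded $f$,*

$$\mathrm{Var}f\le C\ell^2R^{19}\,\mathcal E(f)+C\beta^7e^{-R}\|f\|_\infty^2.\tag{2}$$

*For $R\ge L$ the last term can be omitted. Consequently*

$$\Gamma_f(t)\le C\beta^7\|f\|_\infty^2\exp\!\big[-c\,(t/\ell^2)^{1/20}\big].\tag{3}$$

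*(b) The observable $X=\beta^{-1}\int_0^\beta\Phi\,du$, with $\Phi=\sum_xn_x\cos\frac{\pi x}{L+1}$, satisfies $\Gamma_X(t)\ge\Gamma_X(0)\,e^{-3\Delta^2t}$.*

*(c) Fix $k\ge2$, and let $\tau$ be the supremum of $\tau_f$ over nonconstant $f$ with $\|f\|_\infty\le\beta^k\sqrt{\mathrm{Var}f}$. Then, with $C_k$ depending only on $k$,*

$$\frac1{3\Delta^2}\le\tau\le\frac{C_k(\ln\beta)^{22}}{\Delta^2}.\tag{4}$$

*(d) The spectral gap of $\mathcal L$ is at least $c\,\ell^{-2}L^{-19}$, independently of $\beta$.*

The proof starts from two properties of the kernel $K_u(\eta,\eta')=\langle\eta|e^{-uH}|\eta'\rangle$.

**Lemma 1.** *Let $\psi_0>0$ be the ground state and $E_0$ its energy. For $u\ge\ell$ and all slices,*

$$\left|\frac{e^{uE_0}K_u(\eta,\eta')}{\psi_0(\eta)\psi_0(\eta')}-1\right|\le\frac1{500}.$$

*Proof.* The eigenstates are Slater determinants

$$\psi_\lambda(\eta)\propto\det\Big[\sin\frac{\pi(\lambda_j+N+1-j)x_i}{L+1}\Big],$$

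labelled by partitions $\lambda$ and all having the same normalization. By Weyl's character formula, $\psi_\lambda/\psi_0$ is a value of the irreducible character $\lambda$ of the compact group $\mathrm{Sp}(2N)$. This representation occurs in the $|\lambda|$-th tensor power of the defining one [12]. Thus $|\psi_\lambda/\psi_0|\le(2N)^{|\lambda|}\le L^{|\lambda|}$.

Since $k_F\le(L+1)/2$, we have for $1\le k\le L$

$$|\varepsilon_k-\varepsilon_{k_F}|=4\sin\frac{\pi(k+k_F)}{2L+2}\sin\frac{\pi|k-k_F|}{2L+2}\ge\frac{4k_F|k-k_F|}{(L+1)^2}.$$

The sum of $|k-k_F|$ over excited particles and holes is $|\lambda|$. By eq. (1), $E_\lambda-E_0\ge\Delta|\lambda|/5$. There are at most $2^j$ partitions of $j$, so

$$\sum_{\lambda\ne\emptyset}L^{2|\lambda|}e^{-u(E_\lambda-E_0)}\le\sum_{j\ge1}\big[2L^2(4L)^{-4}\big]^j\le\frac1{500}.\tag{5}$$

The spectral expansion of $K_u$ gives the claim. ∎

**Lemma 2.** *Consider two bridges over the same time interval, with end slices $(\alpha,\alpha')$ and $(\tilde\alpha,\tilde\alpha')$. Their midpoints can be coupled so that*

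$$\mathbb E\,d(\eta,\tilde\eta)\le\tfrac12\big[d(\alpha,\tilde\alpha)+d(\alpha',\tilde\alpha')\big].$$

*Proof.* By passing through $(\alpha\vee\tilde\alpha,\alpha'\vee\tilde\alpha')$, we may assume $\alpha\le\tilde\alpha$ and $\alpha'\le\tilde\alpha'$.

The matrix element of $1+\epsilon T_b$ is $\epsilon^{|h_b-h_b'|}$ if all other heights agree, and zero otherwise. For $\epsilon\le1$ this is log-supermodular in the pair of slices. Products, marginals and limits preserve log-supermodularity, the marginals by the four-functions theorem [13]. By the Trotter formula, $K_u$ is log-supermodular. Holley's inequality [13] then shows that, at each time, the slice of the second bridge stochastically dominates that of the first.

Let $A=\sum_xxn_x=N+\sum_{b=1}^{L-1}h_b$. Its mean $a(u)$ in a bridge of duration $w$ is

$$a(u)=\langle\alpha|e^{-uH}Ae^{-(w-u)H}|\alpha'\rangle/K_w(\alpha,\alpha').$$

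Thus $a''(u)$ is the bridge expectation of $[H,[H,A]]$. This commutator can be computed for one fermion. Let $U$ be the shift matrix with $U_{x,x+1}=1$. Then $[U+U^{\mathsf T},\mathrm{diag}(x)]=U-U^{\mathsf T}$, and the second commutator is $2(U^{\mathsf T}U-UU^{\mathsf T})$. Therefore

$$[H,[H,A]]=2(n_L-n_1)=2(h_1+h_{L-1}-N).\tag{6}$$

The right side is an increasing function of the slice. Hence $\tilde a-a$ is convex, and its midpoint value is at most the average of its end values. For ordered slices, $d$ is the difference of $A$. A monotone coupling of the midpoints proves the lemma. ∎

We now reduce the variance of $f$ to variances in thin time slabs. For a finite set $G$ of times, let $V(f|G)$ be the mean conditional variance of $f$ given the slices at $G$.

We use the following standard fact. Let $P$ and $Q$ be conditional expectations, and let $\Pi$ condition on information common to both. If $\|PQP-\Pi\|\le\gamma^2$, then

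$$(1-P)+(1-Q)\ge(1-\gamma)(1-\Pi).\tag{7}$$

Indeed, orthogonal projections obey $\|P'+Q'\|\le1+\|P'Q'\|$, which we apply to $P'=P-\Pi$ and $Q'=Q-\Pi$.

In our applications $P$ and $Q$ condition on finitely many slices. The hypothesis then holds if each half-step of the alternating resampling contracts a metric by $\gamma$ in mean, with the data of $\Pi$ fixed. To see this, compare the Lipschitz constants of an eigenfunction and of its image under $PQP$.

First, place an even number of equally spaced times on the circle, with spacing $\ell'\in[\ell,2\ell)$. Assign them alternately to $G_1$ and $G_2$. Given one set, the slices of the other are independent. By Lemma 1, any two conditional laws of one such slice differ by at most $1/100$ in total variation. Changing one slice affects at most two others. The Hamming metric therefore contracts by $1/50$, and eq. (7) gives

$$\mathrm{Var}f\le2\,[V(f|G_1)+V(f|G_2)].$$

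Second, fix $R\le L$. Divide each interval of $G_1$ into $M=2\lceil100\ell'R\rceil$ equal parts. Number the resulting times by $j$, so that $G_1$ consists of the multiples of $M$. Let $F_e$ and $F_o$ be the even and odd times. Both have spacing

$$w=4\ell'/M,\qquad \frac1{100R}\le w\le\frac1{50R}.$$

With the slices at $G_1$ fixed, use the metric $\sum_j|\sin(\pi j/M)|\,d(\eta_j,\tilde\eta_j)$. By Lemma 2, resampling either parity given the other contracts it by $\cos(\pi/M)$. Equation (7) yields

$$V(f|G_1)\le\frac{V(f|F_e)+V(f|F_o\cup G_1)}{1-\cos(\pi/M)}\le\frac{M^2}2\,[V(f|F_e)+V(f|F_o)].$$

The same holds for $G_2$. Thus

$$\mathrm{Var}f\le C\ell^2R^2\max_FV(f|F),\tag{8}$$

where $F$ ranges over grids of spacing $w$.

Third, we separate the slabs of a grid $F$. Given the slices at $F$, the slabs $I$ are independent. Let $E_I$ average over the interior of $I$. Let $P_{b,I}$ be the update that flips only segments contained in $I$, and put

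$$\mathcal E_I(f)=\sum_b\langle f,(1-P_{b,I})f\rangle .$$

Conditioning on $F$ pins the segments that cross it, and can only reduce the mean conditional variance. Hence $1-P_b\ge1-\prod_IP_{b,I}$.

Operators of different slabs commute. Also $P_{b,I}\ge E_I$, since $P_{b,I}$ is positive and fixes the range of $E_I$. Ordering the slabs, we obtain

$$1-\prod_IP_{b,I}=\sum_I(1-P_{b,I})\prod_{I'>I}P_{b,I'}\ge\sum_I(1-P_{b,I})\prod_{I'>I}E_{I'} .$$

With $f_I=\prod_{I'>I}E_{I'}f$, it follows that

$$\sum_I\mathcal E_I(f_I)\le\mathcal E(f),\qquad V(f|F)=\sum_I\langle f_I,(1-E_I)f_I\rangle.\tag{9}$$

It remains to treat one slab. This requires a geometric estimate.

**Lemma 3.** *Let $\mathcal O=\{z\in[0,1]^n:z_i\le z_j\text{ whenever }i\prec j\}$ for a partial order $\prec$. Let $z^{k\to s}$ be $z$ with its $k$-th coordinate replaced by $s$, and put*

$$\mathcal M_k=\int_{\mathcal O}dz\int ds\,\mathbf 1\{z^{k\to s}\in\mathcal O\}\,[f(z)-f(z^{k\to s})]^2 .$$

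*Then $\inf_a\int_{\mathcal O}(f-a)^2\le Cn^7\sum_k\mathcal M_k$.*

*Proof.* Label the coordinates so that $i\prec j$ implies $i<j$. Put $\theta=1/(n+1)$ and $\delta=\theta^2/2$. Let $\xi_i$ be independent with the triangular density $\rho$ on $[-\delta,\delta]$, so that $\rho\le\delta^{-1}$ and $|\rho'|\le\delta^{-2}$. For $z\in\mathcal O$, the point

$$y_i=(1-\theta)z_i+i\theta^2+\xi_i$$

also lies in $\mathcal O$.

Move from $z$ to $z\wedge y$ by changing coordinates in increasing order, and then to $y$ in decreasing order. All intermediate points lie in $\mathcal O$.

Give $z_i$ Lebesgue measure on the line. Then $y_i$ has density $(1-\theta)^{-1}$. At a point $p$, with $v=\theta p-i\theta^2$, the density of $z_i\wedge y_i$ is

$$\Pr(\xi_i\ge v)+\frac{\Pr(\xi_i<v)}{1-\theta}\le\frac1{1-\theta}.$$

The pair $(z_k,y_k)$ has density at most $\delta^{-1}$, and $(1-\theta)^{-n}\le e$. A step in direction $k$ therefore has integrated mean square increment at most $e\delta^{-1}\mathcal M_k$. There are at most $2n$ steps. For $g(z)=\mathbb Ef(y)$, the Cauchy–Schwarz inequality gives

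$$\int_{\mathcal O}(f-g)^2\le Cn^3\sum_k\mathcal M_k .$$

Next, since $\int\rho'=0$,

$$\partial_kg=-(1-\theta)\iint\rho'(s)\rho(s')\,\mathbb E\big[f(y)|_{\xi_k=s}-f(y)|_{\xi_k=s'}\big]\,ds\,ds' .$$

By Cauchy–Schwarz, $|\partial_kg|^2$ is at most $2\delta^{-4}$ times the integral of the mean squared difference over $[-\delta,\delta]^2$. Given the two values of $y_k$, the variable $z_k$ lies in an interval of length at most $4\delta$. Hence $\int_{\mathcal O}|\partial_kg|^2\le C\delta^{-3}\mathcal M_k$.

A convex domain of diameter $D$ satisfies $\inf_a\int(g-a)^2\le\pi^{-2}D^2\int|\nabla g|^2$ [14]. Here $D^2\le n$, which completes the proof. ∎

Call a bond *quiet* if it has no hop in the slab $I$. The bonds $0$ and $L$ count as quiet.

**Lemma 4.** *Suppose bonds $y<y'\le y+R$ are quiet. Condition on everything outside the box between them in $I$, and let $\nu$ be the resulting law. Then*

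$$\mathrm{Var}_\nu f\le CR^{15}\mathcal D,\qquad \mathcal D=\sum_{y<b<y'}\langle f,(1-P_{b,I})f\rangle_\nu .$$

*Proof.* A hop on bond $b$ between heights $j-1$ and $j$ adds or removes the *cell* $(b,j)$. Slices are Young diagrams made of these cells. Let $D\le R^2/4$ be the number of cells that can change in the box, and let $m(\omega)$ be the number of hops. A *cancelling pair* consists of two consecutive hops on one bond in the same active interval.

We first extract two kinds of moves from $\mathcal D$. Fix the other heights and the breakups of one bond. Every admissible pseudo-spin assignment has the same joint density, which is at least $e^{-w}$ times the constant density of $\nu$. For any graph on these assignments, the sum of squared increments of $f$ over the edges is at most the norm of the graph Laplacian times $\sum(f-\bar f)^2$.

Take first the star joining the assignment in which every breakup is a hop to its single-segment flips. Its Laplacian has norm at most $m$. Integrating and summing over bonds gives

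$$\int\frac{\nu(d\omega)}{m(\omega)}\sum_{\text{cancelling pairs}}[f(\omega)-f(\omega\setminus\text{pair})]^2\le C\mathcal D.\tag{10}$$

Take next the assignments with exactly one unused breakup. Join two of them if their unused breakups are adjacent in an active interval. This graph has degree at most two, and gives

$$\int\nu(d\omega)\sum_{\text{hops }u}\int du'\,[f(\omega)-f(\omega^{u\to u'})]^2\le C\mathcal D.\tag{11}$$

Here $u'$ ranges over the times to which the hop can slide without crossing a hop on the same or an adjacent bond.

Call a path *direct* if no cell changes twice. Any string of consecutive hops in which a cell changes twice contains a cancelling pair. To see this, choose a repetition with the fewest hops in between. The two neighbouring heights have the same values at both of its ends. An intervening neighbouring hop would therefore produce a closer repetition. It follows that a path which is not direct has at least

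$$\max\{1,\lfloor m/(D+1)\rfloor\}\ge m/(2D+2)$$

cancelling pairs.

Start from $\omega_0\sim\nu$ and delete uniformly chosen cancelling pairs until a direct path $\omega_*$ is reached. By eq. (10), one deletion from a $\nu$-distributed path has mean square increment at most $CR^2\mathcal D$.

An inserted pair is specified by a bond and two times. Hence the subprobability law after $j$ deletions is at most $\kappa^j\nu$, where $\kappa=Rw^2/2\le1/4$. Minkowski's inequality gives

$$\|f(\omega_0)-f(\omega_*)\|_2\le\sum_{j\ge0}\kappa^{j/2}(CR^2\mathcal D)^{1/2}\le CR\,\mathcal D^{1/2}.$$

The law of $\omega_*$ is at most twice the restriction of $\nu$ to direct paths.

In a direct path, each of the $n\le D$ cells in which the end slices differ changes exactly once. Added cells must respect the order of the Young diagram, and removed cells must respect the reverse order. An added cell and a removed cell are never comparable. The hopping times divided by $w$ therefore fill a polytope $\mathcal O$ as in Lemma 3, with constant density.

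Cells on the same or adjacent bonds are comparable. Thus every coordinate move within $\mathcal O$ is a slide counted in eq. (11). Lemma 3 gives

$$\inf_a\int_{\rm direct}(f-a)^2d\nu\le Cn^7w^{-1}\mathcal D\le CR^{15}\mathcal D .$$

Together with the estimate of $f(\omega_0)-f(\omega_*)$, this proves the lemma. ∎

We now cut a slab into such boxes. Let $\omega$ and $\omega'$ be independent samples of the slab, given its exterior. Let $0=y_0<\dots<y_q=L$ be the bonds that are quiet in both. The two samples have the same constant heights on these bonds. Exchanging them between $y_{i-1}$ and $y_i$ therefore preserves both their joint law and the $y_i$.

Any function $g$ of independent fair signs $s=(s_1,\dots,s_q)$ obeys

$$\mathbb E[g(s)-g(-s)]^2\le\sum_i\mathbb E[g(s)-g(s^i)]^2,$$

where $s^i$ has the $i$-th sign reversed. This follows from the Fourier expansion. Apply it to the exchanges, on the event $\mathcal G$ that every $y_i-y_{i-1}\le R$.

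In each term, discard all conditions except that the two boundary bonds are quiet in both samples. The two interiors are then independent samples of $\nu$. We obtain

$$\langle f,(1-E_I)f\rangle\le\sum_{0<y'-y\le R}\mathbb E\big[\mathbf 1\{y,y'\text{ quiet}\}\,\mathrm{Var}_\nu f\big]+2\|f\|_\infty^2\Pr(\mathcal G^c).$$

If $\mathcal G$ fails, one of the samples has at least $R/2$ hops on some $R$ consecutive bonds. Let $m$ count the hops in $I$ on a given set of $R$ bonds, and put $W=(e^3-1)\sum T_b$, summed over this set. Hölder's inequality for traces gives

$$\mathbb E\,e^{3m}=Z^{-1}\mathrm{Tr}\big[e^{-(\beta-w)H}e^{-w(H-W)}\big]\le e^{w\|W\|}\le e^{2/5}.$$

Hence $\Pr(m\ge R/2)\le e^{-R}$ and $\Pr(\mathcal G^c)\le2Le^{-R}$. For $R=L$ the event $\mathcal G$ always holds.

Each bond lies in at most $R^2$ boxes. Lemma 4 therefore yields

$$\langle f,(1-E_I)f\rangle\le CR^{17}\mathcal E_I(f)+4Le^{-R}\|f\|_\infty^2.\tag{12}$$

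The upper bounds now follow. Apply eq. (12) to each $f_I$ in eq. (9), and substitute in eq. (8). There are at most $100R\beta$ slabs, and $R\le L\le\ell\le\beta$. This proves eq. (2) for $R\le L$, with no error term at $R=L$. That case gives all larger $R$ as well as part (d).

Let $\|f\|_\infty\le1$ and apply eq. (2) to $e^{-t\mathcal L}f$. The derivative of its variance is $-2\mathcal E(e^{-t\mathcal L}f)$, so Gronwall's inequality gives

$$\Gamma_f(t)=\mathrm{Var}\big(e^{-t\mathcal L/2}f\big)\le\exp\!\Big[-\frac{t}{C\ell^2R^{19}}\Big]+C\beta^7e^{-R}.$$

Choosing $R=\lceil(t/\ell^2)^{1/20}\rceil$ proves eq. (3) for $t\ge\ell^2$. For smaller $t$ it is trivial. Integrating eq. (3), with $\Gamma_f(t)\le\Gamma_f(0)$ at short times, gives $\tau_f\le C_k\ell^2(\ln\beta)^{20}$. This is the upper bound in eq. (4).

The lower bound is variational. Flipping a segment of length $l$ changes $X$ by at most $\pi l/[\beta(L+1)]$. The segment containing a given active time has conditional mean length at most $2$, because new breakups arrive at rate one in both directions. At most $2N$ bonds are active at any time. Thus $\mathbb E\sum l^2\le4N\beta$, summed over all bonds and segments. By eq. (1),

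$$\mathcal E(X)\le\frac{\pi^2N}{\beta(L+1)^2}\le\frac{\pi^2\Delta}{8\beta}.$$

Reflection symmetry gives $\langle\Phi\rangle=0$. With thermal weights $p_i$,

$$\mathrm{Var}X=\frac1\beta\sum_{i,j}|\Phi_{ij}|^2\,\frac{p_i-p_j}{E_j-E_i},$$

where the quotient is $\beta p_i$ if $E_i=E_j$. All terms are nonnegative. The identity $2\cos\phi\sin k\phi=\sin(k+1)\phi+\sin(k-1)\phi$ gives $|\Phi_{01}|=1/2$ between the ground state and the first excited state. Equation (5) gives $p_0-p_1\ge0.99$. Hence

$$\mathrm{Var}X\ge\frac{0.49}{\beta\Delta},\qquad \frac{\mathcal E(X)}{\mathrm{Var}X}\le3\Delta^2 .$$

Jensen's inequality for the spectral measure of $\mathcal L$ proves part (b). Since $|X|\le N\le\beta^2\sqrt{\mathrm{Var}X}$, the lower bound in eq. (4) follows. The theorem is proved.

Equation (4) is the dynamic scaling relation $\tau\sim\xi^2$, where $\xi=1/\Delta$ is the correlation length in imaginary time. Let $\beta\ge2\ell$ grow at most polynomially in $L$. At fixed filling $N/L$, eq. (1) gives $\Delta\asymp L^{-1}$, so $\tau=L^{2+o(1)}$. At fixed $N$ it gives $\Delta\asymp L^{-2}$, so $\tau=L^{4+o(1)}$.

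Part (d) also controls a start far from equilibrium. A configuration without hops, such as the Néel state, has probability $1/Z\ge2^{-L}e^{-\beta L}$. A run started there reaches equilibrium in total variation within $C\beta\ell^2L^{20}$ steps.

In summary, the relaxation of the Nakamura–Ito algorithm for the XY chain is fixed by the spectrum of the quantum Hamiltonian. Its correlation time is the inverse square of the gap, up to logarithms, and its dynamic exponent is twice the quantum one. The result concerns the open chain at infinite Trotter number and $\beta\ge2\ell$. The sharp exponent holds for the observables in part (c). For arbitrary square-integrable observables and nonequilibrium starts, we have only the polynomial bounds above. The Heisenberg and transverse-field Ising models are not covered. In the Heisenberg chain the commutator in eq. (6) acquires off-diagonal terms, and a replacement for Lemma 2 remains to be found.
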